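\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem*{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Local-to-global rigidity of lattices in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is local-to-global rigid if it covers every graph having the same balls of some fixed radius. De la Salle and Tessera proved this property for the Cayley graphs of torsion-free irreducible lattices in semisimple Lie groups with finite center, and of torsion-free groups of polynomial growth. We prove it for every Cayley graph of every torsion-free lattice in a real Lie group with finitely many components. This includes one-ended graphs whose isometry group is not discrete. For reducible lattices in semisimple groups we prove the converse: all Cayley graphs are rigid if and only if the lattice is torsion-free. We also show that the theorem does not extend to finitely presented torsion-free discrete subgroups of Lie groups.
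\end{abstract}
\maketitle

\section{Introduction}

We begin with a familiar example. A simply connected square complex whose links are complete bipartite graphs is a product of two trees (see \cite{BM}). Hence the standard Cayley graph of $\F_2\times\F_2$, where $\F_2$ is the free group of rank two, covers every graph having the same balls of some fixed radius. This argument depends on seeing the squares, and it says nothing about other generating sets. The difficulty is real: de la Salle and Tessera \cite{ST} found a Cayley graph of $\F_2\times\F_2\times\Z/2\Z$ for which the conclusion is false. We shall see that for $\F_2\times \F_2$ it holds for all generating sets, as a case of a general fact about lattices.

Graphs are connected, locally finite and simple, and are identified with their vertex sets. The ball $B(x,r)$ is regarded as an induced subgraph rooted at $x$. The group $\Isom(X)$ carries the topology of pointwise convergence. A \emph{Lie group} is a real Lie group with finitely many connected components. The following notion is due to Benjamini and Georgakopoulos \cite{B,G}.

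\begin{defn}
A graph $Y$ is \emph{$R$-locally $X$} if each ball of radius $R$ in $Y$ is isomorphic to a ball of radius $R$ in $X$. The graph $X$ is \emph{LG-rigid} if, for some $R$, it covers every graph that is $R$-locally $X$. A finitely generated group is LG-rigid if all its Cayley graphs are.
\end{defn}

Early examples were the standard Cayley graphs of $\Z^d$ \cite{BE} and the one-ended planar vertex-transitive graphs \cite{G}. The main positive result of de la Salle and Tessera is the following.

\begin{thmm}[{\cite[Theorem 1]{ST}}]
A torsion-free group is LG-rigid if it is an irreducible lattice in a connected semisimple Lie group with finite center, or if it is finitely generated of polynomial growth.
\end{thmm}

Both families consist of lattices in Lie groups. We remove the irreducibility assumption and all the restrictions on the Lie group.

\begin{ithm}\label{thm:main}
Every torsion-free lattice in a Lie group is LG-rigid.
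\end{ithm}

This applies for instance to products of free groups, and to the torsion-free subgroups of finite index in $\SL_2(\Z)\times\SL_3(\Z)$ or in $\Z^n\rtimes\SL_n(\Z)$.

De la Salle and Tessera ask which lattices in semisimple Lie groups are LG-rigid \cite[\S1.2]{ST}. Theorem \ref{thm:main} settles the torsion-free case. For reducible lattices we give the complete answer.

\begin{ithm}\label{thm:iff}
A reducible lattice in a connected semisimple Lie group without compact factors is LG-rigid if and only if it is torsion-free.
\end{ithm}

\subsection{Rigidity results}
The isometry group of a Cayley graph of a torsion-free group has no non-trivial compact normal subgroup \cite[Lemma 6.2]{ST}. So Theorem \ref{thm:main} follows from the next statement, which allows torsion and graphs other than Cayley graphs.

\begin{ithm}\label{thm:graphs}
Let $X$ be a graph on which a lattice of a Lie group acts properly and cocompactly. If every compact normal subgroup of $\Isom(X)$ is finite, then $X$ is LG-rigid.
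\end{ithm}

There are two rigidity criteria in \cite{ST}: one for graphs quasi-isometric to trees, and one for graphs with discrete isometry group. The second applies to the finitely presented torsion-free groups that are \emph{graphically discrete}, meaning that every graph on which they act properly and cocompactly has compact-by-discrete isometry group. Margolis, Shepherd, Stark and Woodhouse \cite{MSSW} give many such groups. Further LG-rigid graphs come from $p$-adic buildings \cite{ST2,E}. None of these results covers all Cayley graphs of $\F_2\times\Z$ or of $\F_2\times\F_2$. Our first ingredient is a criterion that does.

\begin{ithm}\label{thm:trees}
Let $X$ be a graph, and let $G$ be an open subgroup of $\Isom(X)$ acting cocompactly on $X$. Suppose that $G$ acts continuously and without inversions on locally finite trees $T_1,\dots,T_m$, all of whose vertices have degree at least $2$. Put $T=T_1\times\dots\times T_m$ and assume the following.
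\begin{enumerate}[(i)]
\item The kernel $N$ of the action on $T$ is discrete, finitely presented, and cocompact in the stabilizer of each vertex of $T$.
\item For each $i$, the group $G_i$ of elements acting trivially on all $T_j$ with $j\neq i$ acts cocompactly on $T_i$.
\end{enumerate}
Then $X$ is LG-rigid.
\end{ithm}

To produce the trees, we must show that a product decomposition of the lattice is respected by the isometries of the graph. We call a connected semisimple Lie group \emph{adjoint} if it has trivial center and no compact factor. A \emph{tdlc group} is a second countable, totally disconnected, locally compact group.

\begin{ithm}\label{thm:split}
Let $\Lambda=\Lambda_1\times\dots\times\Lambda_m$, where each $\Lambda_j$ is a torsion-free irreducible lattice in a non-trivial adjoint group. Let $H$ be a tdlc group containing $\Lambda$ as a uniform lattice. Then $H$ has an open subgroup $O\supset\Lambda$, with closed normal subgroups $M_1,\dots,M_m$, such that $\Lambda\cap M_j=\prod_{k\ne j}\Lambda_k$ and $\Lambda_j$ is a uniform lattice in $O/M_j$.
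\end{ithm}

The locally compact groups containing a given irreducible lattice as a lattice were described by Furman \cite{F1} and by Bader, Furman and Sauer \cite{BFS}, whose hypotheses exclude products. It is conjectured in \cite{MSSW} that products of graphically discrete groups are graphically discrete, and this is proved there for two non-elementary hyperbolic groups. Theorem \ref{thm:split} gives the case of products of lattices as above. Related splitting theorems are known for quasi-isometries \cite{KKL} and for measurable cocycles \cite{MS,FM}. Like Furman, we work with the cocycle of the action on $H/\Lambda$. We do not assume that the factors act ergodically or with a spectral gap.

\subsection{Flexibility and remaining questions}
The negative half of Theorem \ref{thm:iff} adapts the construction of \cite[\S7]{ST}, which uses a central element of order $2$, to an arbitrary torsion element. The other hypothesis of Theorem \ref{thm:main}, that the group be a lattice, is also needed.

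\begin{iprop}\label{prop:free}
The group $(\F_2\times\F_2)*\Z$ is not LG-rigid.
\end{iprop}

This right-angled Artin group is torsion-free, finitely presented, and embeds in some $\SL_n(\Z)$ \cite{H}. By Theorem \ref{thm:main} it is a free product of two LG-rigid groups.

We do not classify the LG-rigid irreducible lattices with torsion. Nor do our proofs give explicit values of the radius $R$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects background. Theorems \ref{thm:trees} and \ref{thm:split} are proved in Sections \ref{sec:trees} and \ref{sec:split}, which are independent. They are combined in Section \ref{sec:main} to prove Theorem \ref{thm:graphs}. Section \ref{sec:flex} contains the proofs of Theorem \ref{thm:iff} and Proposition \ref{prop:free}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
A graph is \emph{$k$-simply connected} if filling its cycles of length at most $k$ gives a simply connected complex. We use three facts from \cite{ST} (Theorem 2.2, Proposition 1.5 and Lemma 4.1).

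\begin{enumerate}[(G1)]
\item A graph quasi-isometric to a $k$-simply connected graph $X$ is $k'$-simply connected, where $k'$ depends only on $X$ and the quasi-isometry constants. In particular, a graph on which a finitely presented group acts properly and cocompactly is $k$-simply connected for some $k$.
\item Let $X$ be $k$-simply connected with cocompact isometry group. Then $X$ is LG-rigid if and only if, for some $R$, all $k$-simply connected graphs that are $R$-locally $X$ are isomorphic to $X$.
\item Let $X$ have cocompact isometry group. For each $\rho$ there is $R_0\ge\rho$ such that any isomorphism between two balls of radius $R_0$ in $X$ agrees, on the concentric ball of radius $\rho$, with an element of $\Isom(X)$.
\end{enumerate}

\subsection{Lattices in Lie groups}
The following facts are classical.

\begin{enumerate}[(L1)]
\item A lattice in a Lie group has a subgroup $\Gamma$ of finite index fitting in an exact sequence
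\[1\to\Pi\to\Gamma\to\Lambda_1\times\dots\times\Lambda_m\to1,\qquad m\geq 0.\]
Here $\Pi$ is virtually polycyclic, and each $\Lambda_j$ is a torsion-free irreducible lattice in a non-trivial adjoint group. All these groups are finitely presented. One obtains the sequence by dividing the identity component of the Lie group by its amenable radical; see \cite[Chapters III, V, VI, VIII]{R} and \cite{Ge}.

\item Let $L$ be an adjoint group. A Zariski dense subgroup of $L$ preserves no probability measure on the visual boundary of the symmetric space of $L$. It also preserves none on the Grassmannian $\Gr_d(V)$, if $V$ is an irreducible real representation of $L$ and $0<d<\dim V$.

Indeed, the stabilizer of a probability measure on a real projective space is algebraic, and by Furstenberg's lemma an $L$-invariant one is carried by fixed points \cite[\S3.2]{Z}. The visual boundary admits an equivariant Borel map to a finite union of flag manifolds of $L$.

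\item Let $\Lambda$ be a torsion-free lattice in an adjoint group, and let $\Lambda'\ne1$ be a commensurated subgroup, that is, one commensurable with all its conjugates in $\Lambda$. Then $\Lambda'$ is not amenable. If $\Lambda$ is irreducible, then $\Lambda'$ is Zariski dense.

Indeed, by Borel density the identity component of the Zariski closure of $\Lambda'$ is a non-trivial normal subgroup. The first claim follows from the Tits alternative. The second holds because an irreducible lattice meets every proper connected normal subgroup trivially.
\end{enumerate}

\subsection{Lattices in totally disconnected groups}
Let $\Gamma$ be a uniform lattice in a tdlc group $G$. If $O$ is an open subgroup, then $\Gamma\cap O$ is a uniform lattice in $O$, and $O$ has finite index if it contains $\Gamma$. If $M$ is a normal subgroup and $U$ is a compact open subgroup, then $MU$ is open and commensurated in $G$. Hence $\Gamma\cap MU$ is commensurated in $\Gamma$.

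Let $\Rad(G)$ be the largest closed amenable normal subgroup of $G$. The next lemma is well known.

\begin{lem}\label{lem:rad}
Every amenable normal subgroup $\Pi$ of $\Gamma$ lies in $\Rad(G)$.
\end{lem}
\begin{proof}
The group $\Rad(G)$ is the kernel of the action on the Furstenberg boundary $\partial G$ \cite{F2}. The space $\mathcal P$ of probability measures on $\partial G$ has no proper non-empty closed convex $G$-invariant subset. The fixed set $\mathcal P^\Pi$ is non-empty and $\Gamma$-invariant. For $f\in C(\partial G,\R)$ put
\[q(f)=\max_{\nu\in\mathcal P^\Pi}\nu(f),\qquad \bar q(f)=\int_{G/\Gamma}q(f\circ g)\,dg,\]
where $dg$ is the invariant probability measure. Then $\bar q$ is sublinear and $G$-invariant, and $\bar q(f)\le\max f$. The linear forms dominated by $\bar q$ form a non-empty closed convex invariant subset of $\mathcal P$, so $\bar q(f)=\max f$. The integrand is continuous and at most $\max f$, so $q(f)=\max f$ for all $f$. Thus $\mathcal P^\Pi=\mathcal P$.
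\end{proof}

The following argument uses Shalom's method for finding infinite virtually abelian quotients \cite{Sh2}.

\begin{lem}\label{lem:poly}
A tdlc group $G$ with a virtually polycyclic uniform lattice $\Pi$ has a largest compact normal subgroup, and this subgroup is open.
\end{lem}
\begin{proof}
We may assume that $\Pi$ is torsion-free and polycyclic. Fix a compact open subgroup $U$. If $W$ is a compact normal subgroup, then $WU$ injects into $G/\Pi$, so $[WU:U]$ is bounded independently of $W$. When this index is maximal, $WU$ contains every compact normal subgroup. Hence there is a largest one.

We prove that it is open by induction on the Hirsch length of $\Pi$. If $\Pi$ is trivial, then $G$ is compact. Otherwise $G$ is compactly generated, amenable and non-compact, so it does not have property (T). By \cite[Theorem 6.1]{Sh1} it has an irreducible unitary representation $\sigma$ with non-zero reduced first cohomology. Equivalently, some affine isometric action with linear part $\sigma$ has no almost fixed points. The same is true of its restriction to $\Pi$, since averaging almost fixed points of $\Pi$ over a relatively compact fundamental domain gives almost fixed points of $G$.

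Polycyclic groups have property $H_{FD}$ \cite{Sh2}: a unitary representation with non-zero reduced first cohomology has a non-zero finite-dimensional invariant subspace. Average over $G/\Pi$ the orthogonal projection onto such a subspace for $\sigma|_\Pi$. We get a non-zero compact operator commuting with $\sigma(G)$, so $\sigma$ is finite-dimensional.

The affine action is therefore a continuous homomorphism from $G$ to a Lie group, with infinite image. Its kernel $G'$ is open, because Lie groups have no small subgroups. Now $\Pi\cap G'$ is a uniform lattice in $G'$, of smaller Hirsch length than $\Pi$. By induction the largest compact normal subgroup of $G'$ is open, and it is normal in $G$.
\end{proof}

\section{Products of trees: proof of Theorem \ref{thm:trees}}\label{sec:trees}

If $m=0$, then $\Isom(X)$ is discrete and the result is \cite[Theorem 5]{ST}. We assume $m\ge1$. In this section, to \emph{fix} a set means to fix it pointwise.

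We first show that $G$ is locally a direct product. We then build a covering one cube of $T$ at a time. The local product structure allows us to combine the choices made in the different trees.

\subsection{The isometry group is locally a product}
Let $M_i$ be the subgroup generated by $N$ and the $G_j$ with $j\ne i$. Let $P=G_1\cdots G_m=M_iG_i$, and let $C_i$ be the centralizer of $M_i$ in $G_i$. These groups are normal in $G$. We have $M_i\cap G_i=N$, and $C_i$ commutes with $C_j$ for $i\ne j$.

Compact subgroups of $G$ fix vertices of $T$. So there is a $G$-equivariant map $\pi=(\pi_1,\dots,\pi_m)$ from $X$ to the vertices of $T$. It is Lipschitz and has coarsely dense image. By (i), the preimage of a finite set is a finite union of $N$-orbits. By (ii), $P$ has finitely many orbits on the vertices of $T$, and hence on $X$.

The group $G_i$ acts cocompactly on $T_i$, and $N$ is cocompact in its vertex stabilizers. So $G_i$ is compactly generated, and each $M_i$ is generated by a compact set. Since $[G_i,M_i]$ lies in the discrete group $N$, an element of $G_i$ close enough to $1$ commutes with this compact set. Thus $C_i$ is open in $G_i$. For the same reason the centralizer of $N$ is open in $G$.

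\begin{lem}\label{lem:product}
Every $g\in G$ close enough to $1$ can be written $g=g_1\cdots g_m$ with $g_i\in C_i$, in such a way that $g_i\to1$ as $g\to1$.
\end{lem}
\begin{proof}
Fix $i$. If $g$ is close to $1$, then it centralizes $N$, and $\ell^{-1}g\ell g^{-1}\in C_i$ for all $\ell$ in a compact generating set of $G_i$. So $g$ acts trivially on $G_i/C_i$. In other words, $\ell$ and $g\ell g^{-1}$ induce the same automorphism of $M_i$ for every $\ell\in G_i$. It follows that
\[a_g(\mu\ell)=\mu\, g\ell g^{-1}\qquad(\mu\in M_i,\ \ell\in G_i)\]
is a well-defined automorphism of $P$, with inverse $a_{g^{-1}}$.

Let $D$ be a set of representatives of the $P$-orbits in $X$, and let $B\subset X$ be finite. We claim that for $g$ close enough to $1$,
\begin{equation}\label{eq:local}
a_g(h)d=hd\quad\text{whenever } h\in P,\ d\in D \text{ and } hd\in B.
\end{equation}
Write $h=\mu\ell$. Then $\pi_i(\ell d)=\pi_i(hd)$, and $\pi_j(\ell d)=\pi_j(d)$ for $j\neq i$. So $\pi(\ell d)$ lies in a finite set independent of $h$. Replacing $(\mu,\ell)$ by $(\mu n^{-1},n\ell)$ for a suitable $n\in N$, we may assume that $\ell d$ lies in a finite set $B'$ independent of $h$. If $g$ fixes $D\cup B'$, then $\mu g\ell g^{-1}d=\mu\ell d$, as claimed.

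Define $g_i(hd)=a_g(h)d$. Apply \eqref{eq:local} with $B$ the $1$-neighborhood of $D$. If $h'd'$ is equal or adjacent to $hd$, then $a_g(h^{-1}h')d'=h^{-1}h'd'$. Hence $g_i$ is well defined and preserves edges. The same construction for $g^{-1}$ gives its inverse, so $g_i\in\Isom(X)$.

By \eqref{eq:local}, $g_i\to1$ as $g\to1$. As $G$ is open in $\Isom(X)$, we have $g_i\in G$ for $g$ close to $1$. By construction $g_i$ commutes with $M_i$, and
\[\pi_i(g_ix)=g\pi_i(x),\qquad \pi_j(g_ix)=\pi_j(x)\quad(j\ne i).\]
An automorphism of $T_j$ fixing a coarsely dense set is trivial. So $g_i\in C_i$, and $g_i$ acts on $T_i$ as $g$ does. Finally $g^{-1}g_1\cdots g_m$ lies in $N$ and tends to $1$, so it equals $1$ for $g$ close to $1$.
\end{proof}

A \emph{cube} of $T$ is a product of vertices and edges of the $T_i$. Given an integer $s$, define for each vertex $v=(v_i)$ and each cube $Q$
\[W_i(v_i)=\pi_i^{-1}(B(v_i,s)),\qquad Z(v)=\bigcap_iW_i(v_i),\qquad Z(Q)=\bigcup_{v\in Q}Z(v),\]
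where the union is over the vertices of $Q$.

\begin{lem}\label{lem:walls}
If $s$ is large enough, the following hold for every vertex $w$ of $T$.
\begin{enumerate}[(a)]
\item An isometry of $X$ fixing $Z(w)$ lies in $G$ and fixes all cubes containing $w$. It can be written $u_1\cdots u_m$, where $u_i\in C_i$ fixes $W_i(w_i)$.
\item Suppose that $u_i\in C_i$ fixes $W_i(w_i)$ for each $i$. Suppose also that $u_1\cdots u_m$ fixes $Z(w')$, where $w'_j=w_j$ for all $j\ne k$. Then $u_k$ fixes $W_k(w'_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $c$ such that, for each $j$, every $G_j$-orbit of vertices is $c$-dense in $T_j$. Take $s\ge c$.

For (b), let $x\in W_k(w'_k)$. There is $\mu\in M_k$ with $\pi_j(\mu x)\in B(w_j,c)$ for all $j\ne k$. The point $\mu x$ lies in $Z(w')$. It is fixed by $u_1\cdots u_m$ and by each $u_j$ with $j\neq k$, hence by $u_k$. As $u_k$ commutes with $\mu$, it fixes $x$. Note that we only needed $u_j$ to fix $\pi_j^{-1}(B(w_j,c))$ for $j\ne k$.

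For (a), it is enough to treat one $w$ in each of the finitely many $G$-orbits. The sets $Z(w)$ exhaust $X$ as $s\to\infty$. So for $s$ large, an isometry fixing $Z(w)$ lies in $G$, fixes the cubes at $w$, and factors as in Lemma \ref{lem:product} with each $u_j$ as close to $1$ as we wish. The set $\pi_j^{-1}(B(w_j,c))$ is a finite union of $M_j$-orbits, so $u_j$ fixes it. The argument for (b), with $w'=w$, now shows that each $u_k$ fixes $W_k(w_k)$.
\end{proof}

We fix such an $s$, large enough that every $Z(v)$ is non-empty and $B(x,1)\subset Z(\pi(x))$ for all $x\in X$.

\subsection{Continuing charts over one cube}
This step is the transport of germs from \cite[\S5]{ST}, applied to the sets $Z=Z(Q)$. Each of them is a finite union of $N$-orbits. There are finitely many $G$-orbits of pairs $(Q,x)$ with $x\in Z(Q)$, so the constants below can be chosen uniformly.

The group of isometries fixing $Z$ is open, since the centralizer of $N$ is open. For $x\in Z$, it is the decreasing intersection of the compact groups fixing $Z\cap B(x,r)$. Hence there is $t_0$ such that
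\begin{equation}\label{eq:det}
\text{for $x\in Z$, an isometry of $X$ fixing $Z\cap B(x,t_0)$ fixes $Z$.}
\end{equation}
Choose $l\ge1$ such that joining the points of $Z$ at distance at most $l$ gives a connected graph $\mathcal Z$. As $N$ is finitely presented, $\mathcal Z$ is $k_0$-simply connected for some $k_0$, by (G1). Put $t=t_0+l$. Choose $\rho\ge t+k_0l$ such that, for $x\in Z$, each point of $Z\cap B(x,t)$ is joined to $x$ by a path of $\mathcal Z$ inside $B(x,\rho-t)$. Let $R=R_0+\rho$, with $R_0$ given by (G3).

Let $Y$ be $R$-locally $X$. A \emph{chart at $x$} is the restriction to $B(x,\rho)$ of an isomorphism from $B(x,R)$ onto a ball of radius $R$ in $Y$. Precomposing a chart with an isometry of $X$ gives a chart. Moreover:
\begin{enumerate}[(C1)]
\item If $\psi,\psi'$ are charts at $x$ with $\psi(x)=\psi'(x)$, then $\psi'=\psi g$ for some $g\in\Isom(X)$ fixing $x$.
\item If $\psi$ is a chart at $x$ and $d(x,x')\le\rho$, then some chart at $x'$ agrees with $\psi$ where both are defined.
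\end{enumerate}
The first property is immediate from (G3). For the second, let $\Psi$ be an isomorphism of $R$-balls extending $\psi$. Let $\Psi'$ be an isomorphism from an $R$-ball of $X$ onto $B(\psi(x'),R)$. By (G3), $\Psi'^{-1}\Psi$ agrees on $B(x',\rho)$ with an isometry $g$, and $\Psi'g$ gives the required chart.

A \emph{germ} at $x\in Z$ is the restriction to $Z\cap B(x,t)$ of a chart at $x$. A map $Z\to Y$ is \emph{admissible} if it restricts to a germ at each point of $Z$.

\begin{lem}\label{lem:germ}
Every germ extends to a unique admissible map on $Z$. Consequently, if $Q'$ is a face of $Q$, every admissible map on $Z(Q')$ extends to an admissible map on $Z(Q)$.
\end{lem}
\begin{proof}
Let $x,x'$ be adjacent in $\mathcal Z$. By (C2), a germ at $x$ agrees with some germ at $x'$ on their common domain. This domain contains $Z\cap B(x',t_0)$, so the second germ is unique by (C1) and \eqref{eq:det}. We can therefore transport germs along paths of $\mathcal Z$.

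If a germ at $x$ comes from a chart $\psi$, then by (C2) its transport along a path in $B(x,\rho-t)$ consists of restrictions of $\psi$. So transport is trivial around loops of length at most $k_0$, and hence around all loops. The given germ thus determines a family of germs $(f_x)_{x\in Z}$ invariant under transport. Set $f(x)=f_x(x)$. By the choice of $\rho$, the map $f$ agrees with $f_x$ on $Z\cap B(x,t)$, so it is admissible. It is unique because the germs of any admissible map are invariant under transport.

For the last assertion, take a chart inducing the given map near a point of $Z(Q')$, and extend its germ over $Z(Q)$. The restriction of the result to $Z(Q')$ is admissible, so uniqueness applies.
\end{proof}

\subsection{Filling a corner}

\begin{lem}\label{lem:corner}
Let $w\neq v$ be opposite vertices of a cube $Q$, and let $I=\{i: v_i\ne w_i\}$. For $i\in I$, let $Q_i$ be the face of $Q$ on which the $i$-th coordinate is $w_i$. Let $f\colon\bigcup_{i\in I}Z(Q_i)\to Y$ be admissible on each $Z(Q_i)$. Then $f$ extends to an admissible map on $Z(Q)$.
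\end{lem}
\begin{proof}
By Lemma \ref{lem:germ}, $f|_{Z(Q_i)}$ extends to an admissible map $\varphi_i$ on $Z(Q)$. This settles the case $|I|=1$, so assume $|I|\ge2$. Let $\varphi$ be one of the $\varphi_i$, and pick $x\in Z(w)$.

By (C1) there are isometries $g_i$ fixing $x$ such that $\varphi_i=\psi g_i$ on $Z(Q)\cap B(x,t)$, where $\psi$ is a chart at $x$ inducing the germ of $\varphi$. Since $\varphi_i=\varphi$ on $Z(w)$, \eqref{eq:det} shows that $g_i$ fixes $Z(w)$. By Lemma \ref{lem:walls}(a), $g_i$ preserves $Z(Q)$. So $\varphi g_i$ is admissible, and $\varphi_i=\varphi g_i$ by uniqueness. The same lemma gives
\[g_i=g_{i1}\cdots g_{im},\qquad\text{where } g_{ik}\in C_k\text{ fixes }W_k(w_k).\]

For $i,j\in I$, the maps $\varphi_i$ and $\varphi_j$ agree on $Z(Q_i\cap Q_j)$. By \eqref{eq:det} again, $g_j^{-1}g_i=\prod_kg_{jk}^{-1}g_{ik}$ fixes this set. If $k\ne i,j$, then $Q_i\cap Q_j$ contains the vertex obtained from $w$ by replacing $w_k$ with $v_k$. Lemma \ref{lem:walls}(b) yields
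\begin{equation}\label{eq:compat}
g_{jk}^{-1}g_{ik}\text{ fixes }W_k(w_k)\cup W_k(v_k)\qquad(k\ne i,j).
\end{equation}

For each $k$ choose $i(k)\in I\setminus\{k\}$, and put $g=\prod_kg_{i(k)k}$. This element fixes $Z(w)$, so $\varphi g$ is admissible on $Z(Q)$. Let $j\in I$, and consider
\[g_j^{-1}g=\prod_kg_{jk}^{-1}g_{i(k)k}.\]
The factor with $k=j$ fixes $W_j(w_j)$, which contains $Z(Q_j)$. The other factors fix $Z(Q_j)$ by \eqref{eq:compat}. Hence $\varphi g=\varphi g_j=f$ on $Z(Q_j)$.
\end{proof}

\subsection{Construction of the covering}
Choose a chart, say at $x_0$, and root each $T_i$ at $\pi_i(x_0)$. Enumerate the vertices of $T$ so that the sum of the distances of their coordinates to the roots is non-decreasing. We define $f$ on the sets $Z(v)$ in this order. We require $f$ to be admissible on $Z(Q)$ whenever all vertices of the cube $Q$ have been treated. Lemma \ref{lem:germ} starts the induction at $\pi(x_0)$.

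Let $v$ be the next vertex. Let $w_i$ be the parent of $v_i$, or $v_i$ itself if it is the root. Let $Q$ be the cube spanned by $w$ and $v$. The vertices of its faces $Q_i$ have been treated. So Lemma \ref{lem:corner} gives an admissible map $f'$ on $Z(Q)$ that agrees with $f$ on every $Z(Q_i)$.

We check that $f'$ agrees with $f$ wherever $f$ is already defined in $Z(v)$. Let $u$ be an earlier vertex. For some $i$, the vertex $u_i$ is neither $v_i$ nor a descendant of $v_i$. Then $w_i\ne v_i$, and the geodesic from $v_i$ to $u_i$ passes through $w_i$. In a tree this implies
\[B(v_i,s)\cap B(u_i,s)\subset B(w_i,s).\]
Therefore $Z(v)\cap Z(u)\subset Z(Q_i)$, and we may extend $f$ by $f'$. The cubes completed by $v$ are faces of $Q$, so the induction continues.

We obtain a map $f\colon X\to Y$. Since $B(x,1)\subset Z(\pi(x))$, it agrees on each ball $B(x,1)$ with a chart at $x$. So $f$ is a covering, and Theorem \ref{thm:trees} is proved.

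\section{Products of lattices: proof of Theorem \ref{thm:split}}\label{sec:split}

Let $L_j$ be the adjoint group in which $\Lambda_j$ is a lattice. Put $L=\prod_jL_j$ and $A_j=\prod_{k\ne j}\Lambda_k$. Let $\mu$ be the invariant probability measure on $\Omega=H/\Lambda$, and choose a Borel section $\tau\colon\Omega\to H$ with relatively compact image. The formula
\[\alpha(h,x)=\tau(hx)^{-1}h\,\tau(x)\]
defines a cocycle $H\times\Omega\to\Lambda$. If $h$ ranges over a compact set, then $\alpha(h,x)$ ranges over a finite set. Conversely, if $\alpha(h,x)$ lies in a given finite set for some $x$, then $h$ lies in a fixed compact set. For a simple factor $S$ of $L$, let $\alpha_S$ be the $S$-component of $\alpha$.

\subsection{The cocycle in one simple factor}

\begin{lem}\label{lem:nomeasure}
Let $V$ be an irreducible real representation of $S$, and let $0<d<\dim V$. The action $\lambda(x,E)=(\lambda x,\alpha_S(\lambda,x)E)$ of $\Lambda$ on $\Omega\times\Gr_d(V)$ has no sequence of probability measures that is asymptotically invariant in total variation.
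\end{lem}
\begin{proof}
The section $\tau$ identifies this Borel space with the compact $H$-space $(H\times\Gr_d(V))/\Lambda$. A weak limit point of such a sequence would be a $\Lambda$-invariant probability measure there. Averaging over $H/\Lambda$ makes it $H$-invariant. Its lift to $H\times\Gr_d(V)$ is then the product of a Haar measure and a $\Lambda$-invariant probability measure on $\Gr_d(V)$. This contradicts (L2) and Borel density.
\end{proof}

\begin{lem}\label{lem:cobound}
Let $S$ be a simple factor of $L$, and let $\Omega_0\subset\Omega$ be $\Lambda$-invariant of positive measure. There exist an index $j$, a $\Lambda$-invariant set $\Omega_1\subset\Omega_0$ of positive measure, a non-trivial irreducible representation $V$ of $S$, and a measurable map $\Phi\colon\Omega_1\to\GL(V)$ such that, on $V$,
\[\alpha_S(a,x)=\Phi(ax)\Phi(x)^{-1}\qquad(a\in A_j,\ x\in\Omega_1).\]
\end{lem}
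\begin{proof}
We view $S$ as a closed subgroup of $\SL(\mathfrak s)$, where $\mathfrak s$ is its Lie algebra, and we use a Euclidean operator norm.

\smallskip\noindent\emph{Step 1: a positive Lyapunov exponent.}
The argument goes back to Furstenberg \cite{Fu}. Let $w^j_n=\omega^j_n\cdots\omega^j_1$, for $1\le j\le m$, be independent random walks. The steps of the $j$-th walk are uniform on a finite symmetric generating set of $\Lambda_j$ containing $1$. Put $w_n=w_n^1\cdots w_n^m$.

The action $\lambda(x,g)=(\lambda x,\alpha_S(\lambda,x)g)$ on $\Omega\times S$ preserves $\mu\times\vol$, where $\vol$ is Haar measure. The representation of $\Lambda$ on $L^2(\Omega\times S)$ has no almost invariant unit vectors $f_n$. Otherwise, pushing the densities $|f_n|^2$ to $\Omega\times\Gr_1(\mathfrak s)$ by an orbit map would contradict Lemma \ref{lem:nomeasure}. So the Markov operator of $(w_n)$ on this space has norm $\theta<1$.

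Let $S_r=\{g\in S:\log\|g\|\le r\}$. Its volume grows at most exponentially in $r$, and $S_rS_1\subset S_{r+1}$. Pairing the indicator functions of $\Omega\times S_1$ and $\Omega\times S_{\varepsilon n+1}$ gives
\[\vol(S_1)\cdot(\mathbb P\times\mu)\{\alpha_S(w_n,x)\in S_{\varepsilon n}\}\le\theta^n\vol(S_1)^{1/2}\vol(S_{\varepsilon n+1})^{1/2}.\]
For small $\varepsilon>0$ this tends to $0$. Since $\log\|g\|\ge0$ on $S$, we get for large $n$
\[\frac{\varepsilon n}2\mu(\Omega_0)\le\mathbb E\int_{\Omega_0}\log\|\alpha_S(w_n,x)\|\,d\mu\le\sum_j\mathbb E\int_{\Omega_0}\log\|\alpha_S(w^j_n,x)\|\,d\mu.\]
The second inequality uses the cocycle identity and the invariance of $\mu|_{\Omega_0}$. By Kingman's theorem there is $j$ such that $\frac1n\log\|\alpha_S(w^j_n,x)\|$ has a positive limit for a set of pairs $(\omega,x)$ of positive measure, with $x\in\Omega_0$.

\smallskip\noindent\emph{Step 2: an equivariant family of subspaces.}
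Consider the subspace
\[E(\omega,x)=\Big\{v\in\mathfrak s:\limsup_n\tfrac1n\log\|\alpha_S(w^j_n,x)v\|<0\Big\}.\]
The Lyapunov exponents sum to zero. By Oseledets' theorem, $E(\omega,x)$ is therefore non-zero and proper for almost all the pairs just found. An element $a\in A_j$ commutes with $w_n^j$, so
\[\alpha_S(w^j_n,ax)\,\alpha_S(a,x)=\alpha_S(a,w^j_nx)\,\alpha_S(w^j_n,x).\]
As $\alpha_S(a,\cdot)$ takes finitely many values, $E(\omega,ax)=\alpha_S(a,x)E(\omega,x)$.

By a \emph{field} in a representation of $S$ we mean a measurable family $(e_x)_{x\in\Omega_0}$ of subspaces, or of vectors, with $e_{ax}=\alpha_S(a,x)e_x$ for all $a\in A_j$. A field defined on an $A_j$-invariant subset is extended by zero. We call a field \emph{non-zero} if it is non-zero on a set of positive measure. Fixing a suitable $\omega$ and $d$, we obtain a non-zero field of subspaces of $\mathfrak s$ whose non-zero values have dimension $d<\dim\mathfrak s$.

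\smallskip\noindent\emph{Step 3: an equivariant basis.}
As $A_j$ is normal in $\Lambda$, the translate $(\lambda e)_{\lambda x}=\alpha_S(\lambda,x)e_x$ of a field is a field. The span of all translates is $\Lambda$-equivariant. In an irreducible representation, this span is almost everywhere zero or the whole space. Otherwise its graph would carry an invariant measure, contradicting Lemma \ref{lem:nomeasure}.

The $d$-th exterior power of our field consists, where non-zero, of lines not fixed by $S$. Projecting to a suitable non-trivial irreducible summand $V_1$ of $\bigwedge^d\mathfrak s$ gives a non-zero field of lines. There are only countably many finite tuples of translates. So one such tuple decomposes $V_1$ as a direct sum of lines over an $A_j$-invariant set of positive measure.

The projection onto the first of these lines along the others is a field of vectors in $\operatorname{End}(V_1)$. It has rank one, so it does not commute with $S$. Its component in a suitable non-trivial irreducible summand $V$ of $\operatorname{End}(V_1)$ is therefore a non-zero field of vectors.

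The translates of this last field span $V$ over a $\Lambda$-invariant set $\Omega_1$ of positive measure. Enumerate the tuples of translates, and at $x\in\Omega_1$ select the first one that is a basis. The selected tuple is the same at all points of an $A_j$-orbit. Let $\Phi(x)$ send a fixed basis of $V$ to this basis. Then $\Phi(ax)=\alpha_S(a,x)\Phi(x)$ for $a\in A_j$.
\end{proof}

\subsection{From the cocycle to the group}
Call a subset of $H$ \emph{$A_j$-bounded} if it is contained in $A_jK$ for some compact set $K$.

\begin{lem}\label{lem:bounded}
There is a compact open subgroup $U$ of $H$ such that $UA_j$ is $A_j$-bounded for every $j$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:cobound} to the simple factors in turn. We obtain one $\Lambda$-invariant set $\Omega_0$ of positive measure and, for each $S$, an index $j(S)$ and a map $\Phi_S$ defined on $\Omega_0$. Let $\delta=\mu(\Omega_0)/10$. Choose $E\subset\Omega_0$, with $\mu(\Omega_0\setminus E)<\delta$, on which all the maps $\Phi_S^{\pm1}$ are bounded. A non-trivial representation of $S$ is a closed embedding, so
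\begin{equation}\label{eq:tight}
\{\alpha_S(a,x):a\in A_{j(S)},\ x\in E,\ ax\in E\}\text{ is bounded in }S.
\end{equation}
By continuity of the action of $H$ on $L^1(\Omega)$, there is a compact open subgroup $U$ with $\mu(E\setminus u^{-1}E)<\delta$ for all $u\in U$.

Fix $j$, and let $a\in A_j$ and $u\in U$. Write $au=ca'\lambda$ with $c\in\tau(\Omega)$, $a'\in A_j$ and $\lambda\in\Lambda_j$. We show that $\lambda$ lies in a finite set independent of $a$ and $u$. There is $x\in E$ such that the four points $\lambda x$, $a'\lambda x$, $ux$ and $aux$ lie in $E$, because these conditions exclude a set of measure less than $4\delta$.

If $j(S)\ne j$, then $\lambda\in A_{j(S)}$, and $\alpha_S(\lambda,x)$ is bounded by \eqref{eq:tight}. If $j(S)=j$, consider the identity
\[\alpha_S(a,ux)\,\alpha_S(u,x)=\alpha_S(c,a'\lambda x)\,\alpha_S(a',\lambda x)\,\alpha_S(\lambda,x).\]
The terms with first argument $u$ or $c$ take finitely many values. Those with first argument $a$ or $a'$ are bounded by \eqref{eq:tight}. So $\alpha_S(\lambda,x)$ is bounded in this case too.

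As $\Lambda$ is discrete in $L$, the element $\alpha(\lambda,x)$ lies in a fixed finite set, and hence so does $\lambda$. Since $au=c\lambda a'$, we get $A_jU\subset KA_j$ with $K$ compact. Taking inverses finishes the proof.
\end{proof}

\subsection{End of the proof}
The elements $h$ for which $hA_j$ and $h^{-1}A_j$ are $A_j$-bounded for all $j$ form a subgroup $O$ of $H$. It contains $\Lambda$ and $U$, so it is open.

Fix $j$ and write $A=A_j$. A compact set $K\subset O$ is covered by finitely many cosets $hU$, so $KA$ is $A$-bounded. It follows that products and inverses of $A$-bounded subsets of $O$ are $A$-bounded. Hence
\[M=\{g\in O:\text{the conjugacy class of $g$ in $O$ is $A$-bounded}\}\]
is a normal subgroup of $O$. Let $D$ be a relatively compact Borel fundamental domain for the left action of $\Lambda$ on $O$. Every conjugate of $A$ in $O$ lies in $D^{-1}AD$, so $A\subset M$.

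We claim that $\Lambda'=\Lambda_j\cap MU$ is trivial. Define $p\colon O\to\Lambda_j$ by letting $p(\lambda d)$ be the $j$-th coordinate of $\lambda$, for $\lambda\in\Lambda$ and $d\in D$. A subset of $O$ is $A$-bounded exactly when its image under $p$ is finite. If $g\in M$ and $h=\lambda d$, then
\[p(h)^{-1}p(gh)=p(d\,h^{-1}gh).\]
So for fixed $g\in M$, the element $p(h)^{-1}p(gh)$ takes finitely many values as $h$ ranges over $O$.

Let $\lambda_n\to\infty$ in $\Lambda_j$. Let $\nu_n$ be the law of $p(u\lambda_n)$, where $u$ is distributed according to Haar measure on $U$. We have $p(u\lambda_n)\to\infty$ uniformly in $u$, because the product of $U$ and an $A$-bounded set is $A$-bounded. Push the $\nu_n$ to the symmetric space of $L_j$ by an orbit map. A subsequence converges to a probability measure $\nu$ on the visual boundary.

Let $\gamma=gu_0\in\Lambda'$, with $g\in M$ and $u_0\in U$. By invariance of Haar measure, $\gamma\nu_n$ is the law of $p(gu\lambda_n)$. This point is at uniformly bounded distance from $p(u\lambda_n)$, so $\gamma\nu=\nu$. By (L2), $\Lambda'$ is not Zariski dense in $L_j$. It is commensurated in $\Lambda_j$, so it is trivial by (L3).

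Thus $\Lambda\cap MU=A$. Let $M_j$ be the closure of $M$, so that $M_jU=MU$. Then $\Lambda\cap M_j=A$, and the image of $\Lambda$ in $O/M_j$ is discrete. It is also cocompact, which proves Theorem \ref{thm:split}.

\section{Lattices in Lie groups: proof of Theorem \ref{thm:graphs}}\label{sec:main}

Take $\Gamma$, $\Pi$ and $\Lambda=\Lambda_1\times\dots\times\Lambda_m$ as in (L1). The kernel of the action of $\Gamma$ on $X$ is finite, so it lies in $\Pi$. After dividing by it, we may regard $\Gamma$ as a uniform lattice in $J=\Isom(X)$.

Let $U$ be a compact open subgroup of $J$. The group $\Gamma\cap\Rad(J)U$ is amenable and commensurated in $\Gamma$, so it lies in $\Pi$ by (L3). On the other hand $\Pi\subset\Rad(J)$ by Lemma \ref{lem:rad}. Hence $\Lambda$ is a uniform lattice in $J/\Rad(J)$.

Theorem \ref{thm:split} now gives an open subgroup $G$ of $J$ containing $\Gamma$, and tdlc quotients $H_1,\dots,H_m$ of $G$. The map $\Gamma\to H_j$ is the projection to $\Lambda_j$ followed by an embedding as a uniform lattice. There are two cases.
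\begin{itemize}
\item If $\Lambda_j$ is not free, then it is not a non-uniform lattice of $\PSL_2(\R)$. By \cite[Theorems B and D]{BFS}, which extend \cite{F1}, a tdlc group containing it as a lattice has a compact open normal subgroup. Dividing $H_j$ by such a subgroup, we may assume that $H_j$ is discrete. The torsion-free group $\Lambda_j$ still embeds in it.
\item If $\Lambda_j$ is free, then $H_j$ acts continuously, properly and cocompactly on a locally finite tree $T_j$, by \cite{MSW}. We pass to the minimal invariant subtree and subdivide its edges. The group $\Lambda_j$ acts freely on $T_j$.
\end{itemize}

We check the hypotheses of Theorem \ref{thm:trees} for the action of $G$ on the product $T$ of these trees. Condition (ii) holds because the preimage of a free factor $\Lambda_j$ in $\Gamma$ acts cocompactly on $T_j$ and trivially on the other trees.

Let $N$ be the kernel of the action on $T$. Let $\Delta$ be the preimage in $\Gamma$ of the product of the non-free factors. It is finitely presented and contained in $N$. The stabilizer $G_v$ of a vertex of $T$ is open, and $\Gamma\cap G_v=\Delta$. So $\Delta$ is cocompact in $G_v$, and hence in $N$. For (i) it remains to show that $N$ is discrete, as $\Delta$ then has finite index in $N$.

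Let $N'$ be the kernel of the map from $N$ to the product of the discrete groups $H_j$ attached to the non-free factors. It is open in $N$ and normal in $G$, and $\Delta\cap N'=\Pi$ is a uniform lattice in it. By Lemma \ref{lem:poly}, the largest compact normal subgroup $W$ of $N'$ is open in $N$. It is normal in $G$.

Let $G'$ be the intersection of the conjugates of $G$ in $J$. This is an open normal subgroup of finite index. The compact group $W\cap G'$ has finitely many conjugates in $J$, all normal in $G'$. Their product is a compact normal subgroup of $J$, so it is finite by hypothesis. Therefore $W$ is finite and $N$ is discrete.

Theorem \ref{thm:trees} shows that $X$ is LG-rigid. This proves Theorem \ref{thm:graphs}, and with it Theorem \ref{thm:main}.

\begin{rem}
If no $\Lambda_j$ is free, then $N=G$. The proof then shows, without any hypothesis on compact normal subgroups, that $\Isom(X)$ has a compact open normal subgroup. So these lattices are graphically discrete, and the Cayley graphs of the torsion-free ones have discrete isometry group.
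\end{rem}

\section{Cayley graphs that are not LG-rigid}\label{sec:flex}

\subsection{A subgroup normalized by a torsion element}
Let $\Gamma$ be a reducible lattice in a connected semisimple Lie group $L$ without compact factors. Thus $L$ is an almost direct product of non-trivial connected normal subgroups $L_1$ and $L_2$, and $\Gamma_i=\Gamma\cap L_i$ is a lattice in $L_i$. Suppose that $f\in\Gamma$ has prime order $p$. To prove Theorem \ref{thm:iff}, it remains to show that $\Gamma$ is not LG-rigid.

\begin{lem}\label{lem:pingpong}
Each $\Gamma_i$ contains a non-abelian free group with a finite basis that is invariant under conjugation by $f$.
\end{lem}
\begin{proof}
If $f$ centralizes $L_i$, any free subgroup of rank $2$ will do. Otherwise $f$ has non-trivial image in a simple factor $S$ of $\Ad L_i$. We use the same letters for elements and their images in $S$.

A non-trivial automorphism of a thick spherical building sends some non-empty simplex to an opposite one. This is due to Leeb \cite{Le} and to Abramenko and Brown \cite[Proposition 4.2]{AB}. Hence $S$ has a proper parabolic subgroup $Q$ that is opposite to $fQf^{-1}$. Let $\mathbf S$ be the complexification of $S$, and let $\mathcal F$ be its flag variety of the type of $Q$. This type is its own opposite.

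For $0<k<p$, the set of $\xi\in\mathcal F$ opposite to $f^k\xi$ is Zariski open. It is non-empty for $k=1$. To pass to other values of $k$, give $\mathbf S$ a split $\mathbf Q$-structure for which $f$ lies in the split maximal torus. Take a field automorphism of $\mathbf C$ that raises the $p$-th roots of unity to the power $k$. It sends $f$ to $f^k$, and it preserves $\mathcal F$ and the opposition relation. So all these open sets are non-empty.

The image of $\Gamma_i$ in $S$ is Zariski dense, so it contains an $\R$-regular element $\gamma$ \cite{P}. Let $\xi^+$ and $\xi^-$ be its attracting and repelling points in $S/Q\subset\mathcal F$. They are opposite. Consider the set of $g\in\mathbf S$ for which the $2p$ points
\[f^kg\xi^{+},\quad f^kg\xi^-\qquad(0\le k<p)\]
are pairwise opposite. It is defined by finitely many Zariski open conditions. Each of them can be satisfied: for two points of the same sign by the previous paragraph, and for two points of different signs because $\mathbf S$ is transitive on opposite pairs. So this set meets the image of $\Gamma_i$. Replacing $\gamma$ by a conjugate, we may assume that it contains $1$.

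On $S/Q$, the powers $\gamma^{\pm n}$ converge to $\xi^\pm$ uniformly on compact sets of points opposite to $\xi^\mp$. By the ping-pong lemma, for large $n$ the elements $f^k\gamma^nf^{-k}$, $0\le k<p$, freely generate a free group.
\end{proof}

Let $E_1$ and $E_2$ be the free groups given by the lemma. They generate their direct product. Let $P$ be the kernel of the homomorphism $E_1\times E_2\to\Z$ that sends all basis elements to $1$. It is torsion-free and normalized by $F=\langle f\rangle$.

The group $P$ is finitely generated, and $H^2(P,\Z/p\Z)$ is infinite. This is shown for $p=2$ in Sikorav's appendix to \cite{ST}, and the argument does not depend on $p$. Namely, $E_1\times E_2$ has a finite $2$-dimensional classifying space of positive Euler characteristic. The homology of its infinite cyclic cover is a module over $(\Z/p\Z)[z^{\pm1}]$. It has rank zero in degree $0$, hence positive rank in degree $2$.

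\subsection{Proof of Theorem \ref{thm:iff}}
Let $\Sigma_0\subset P\setminus\{1\}$ be a finite symmetric generating set of $P$, invariant under conjugation by $F$. Let $\Sigma_1$ be a finite symmetric union of double cosets of $F$, disjoint from $PF$, such that $(F\setminus\{1\})\cup\Sigma_0\cup\Sigma_1$ generates $\Gamma$. Let $X$ be the corresponding Cayley graph. We call its three kinds of edges \emph{vertical}, \emph{inner} and \emph{outer}.

The graph $X$ projects to a graph $\bar X$ with vertex set $\Gamma/F$. The fibres are complete graphs on $p$ vertices. Two adjacent fibres are joined either by a perfect matching of inner edges or by all $p^2$ outer edges.

For an oriented edge $(x,y)$ in a graph, let $b(x,y)$ be the number of neighbors of $x$ that are not neighbors of $y$.

\begin{lem}\label{lem:sigma}
One can choose $\Sigma_1$ so that $b>|\Sigma_0|+1$ on all edges of $\bar X$.
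\end{lem}
\begin{proof}
The subgroup $PF$ has infinite index, since $\Gamma$ is finitely presented and $P$ is not. So we can start with $\Sigma_1$ such that $\bar X$ has degree greater than $|\Sigma_0|+2p+1$.

Suppose that we add $FtF\cup Ft^{-1}F$ to $\Sigma_1$, where $t\notin PF$ and $d(F,tF)\ge3$ in the current graph. Each vertex gains at most $2p$ neighbors. The value of $b$ does not decrease on old edges, and it exceeds $|\Sigma_0|+1$ on new edges. It therefore suffices to show that one such addition can increase $b$ on any given edge $(F,gF)$. Finitely many additions then deal with the initial edges.

The new neighbor $tF$ of $F$ increases $b(F,gF)$ unless $g^{-1}t\in Ft^{\pm1}F$. In that case $t^{-1}ht\in F$ or $tht\in F$ for some $h\in Fg^{-1}$. Note that $h\notin F$.

Give $\Gamma$ the Zariski topology pulled back by $\Ad$. It is irreducible, by Borel density. If $h$ is central in $L$, then $t^{-1}ht\in F$ never holds. Otherwise the regular map $t\mapsto\Ad(t^{-1}ht)$ is not constant. The map $t\mapsto\Ad(tht)$ is never constant. So the excluded elements $t$, together with the finitely many for which $d(F,tF)<3$, lie in a proper closed subset. The set $\Gamma\setminus PF$ is dense, since two of its translates cover $\Gamma$. Hence a suitable $t$ exists.
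\end{proof}

Fix such a $\Sigma_1$. The inner edges over $PF/F$ form a trivial $p$-fold covering of the Cayley graph $(P,\Sigma_0)$. We twist this covering as in \cite[\S7]{ST}.

Since $H^2(P,\Z/p\Z)$ is infinite, for each $n$ there is a $2$-cocycle that is not a coboundary and vanishes on all pairs of elements of length at most $n+1$. It defines a non-split central extension of $P$ with underlying set $\Z/p\Z\times P$. The set $\{0\}\times\Sigma_0$ generates this extension, as otherwise it would generate a complement to $\Z/p\Z$. The resulting Cayley graph is a connected $p$-fold covering of $(P,\Sigma_0)$, and it is trivial over every ball of radius $n$. Let $Y_n$ be obtained from $X$ by replacing the inner edges over $PF/F$ with this covering.

A ball of radius $R$ in $\bar X$ meets $PF/F$ in a set whose diameter in $(P,\Sigma_0)$ is bounded in terms of $R$. For large $n$, its preimages in $X$ and in $Y_n$ are therefore isomorphic over $\bar X$. So $Y_n$ is $R$-locally $X$. The graphs $X$ and $Y_n$ are uniformly quasi-isometric to $\bar X$, so by (G1) they are all $k$-simply connected for one value of $k$.

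If $X$ were LG-rigid, (G2) would give an isomorphism $X\to Y_n$ for large $n$. In both graphs $b\le|\Sigma_0|+1$ on vertical edges, and $b>|\Sigma_0|+1$ on the other edges by Lemma \ref{lem:sigma}. So the isomorphism preserves fibres. It then preserves inner edges, as these are the edges between fibres joined by a perfect matching. In $Y_n$ some path of inner edges joins two distinct points of one fibre. In $X$ there is no such path, because $P\cap F=1$. This contradiction proves Theorem \ref{thm:iff}.

\subsection{Proof of Proposition \ref{prop:free}}
Let $E=\F_2\times\F_2$. By \cite[Theorem 2]{ST}, the group $E\times\Z/2\Z$ has a Cayley graph $X_0$ that is not LG-rigid. Choose $k$ such that $X_0$ is $k$-simply connected.

Identify $X_0$ with the subset $E\cup Et$ of $E*\langle t\rangle$ by $(e,i)\mapsto et^i$, for $i=0,1$. The left translates of its edges form a Cayley graph $X$ of $E*\Z$. Each vertex $g$ lies in exactly two translates of $X_0$, namely $gX_0$ and $gt^{-1}X_0$. These translates are arranged along the Bass--Serre tree whose vertices are the cosets of $E$.

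Given $R$, (G2) provides a $k$-simply connected graph $Y_0$ that is $R$-locally $X_0$ but not isomorphic to it. Let $Y$ be a tree of copies of $Y_0$ in which each vertex lies in exactly two copies. Then $X$ and $Y$ are $k$-simply connected. All balls of a given radius $r\le R$ in $X_0$ and $Y_0$ are isomorphic, so induction on the radius shows that $Y$ is $R$-locally $X$.

The graph $X_0$ is one-ended and vertex-transitive, so it has no cut vertex. For large $R$, any two neighbors of a vertex $x$ of $X_0$ are thus joined in $B(x,R)\setminus\{x\}$. Hence $Y_0$ has no cut vertex either. The maximal $2$-connected subgraphs of $X$ are therefore copies of $X_0$, and those of $Y$ are copies of $Y_0$. So $X$ and $Y$ are not isomorphic, and $X$ is not LG-rigid by (G2).

\end{document}
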